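\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathcal E}\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}\newcommand{\ft}{\mathfrak t}\newcommand{\fp}{\mathfrak p}
\newcommand{\N}{\mathrm N}\newcommand{\Ki}{K_3^{\mathrm{ind}}}
\DeclareMathOperator{\Fit}{Fit}\DeclareMathOperator{\Stick}{Stick}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
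\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\vol}{vol}

\title[The Fitting ideal of the tame kernel]{Leading terms at $s=-1$ and the Fitting ideal of the tame kernel for multi-quadratic extensions of fields with complex primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E/F$ be a multi-quadratic extension of number fields with group $G$, in which no real prime ramifies. For totally real fields, the Fitting ideal of $K_2(\cO_\E^S)$ is known to be a higher Stickelberger ideal. We treat the base fields that are not totally real, for which the Stickelberger ideal must be built from leading terms and regulators. Under a local condition at $2$, satisfied by every field of odd discriminant, we prove that the two ideals are equal in $\Z_2[G]$ for all quadratic extensions, for an explicit class of biquadratic extensions, and for almost all extensions of any given degree $2^m$. In the remaining cases they differ by a unit of the maximal order. No conjecture is assumed. We also show that, over every base field with a complex prime, the Fitting ideal is almost always an ideal of the maximal order.
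\end{abstract}
\maketitle

\section{Introduction}

Let $\E/F$ be a Galois extension of number fields with group $G\cong(\Z/2\Z)^m$, $m\geq1$, and let $S$ be a finite set of primes of $F$ that includes the infinite and the ramified ones. \emph{We assume throughout that no real prime of $F$ ramifies in $\E$.} Let $r$ be the number of complex primes of $F$. Put $R=\Z[G]$, let $\cS=\bigoplus_\chi\Z e_\chi$ be the maximal order of $\Q[G]$, and write $R_p,\cS_p$ for their $p$-adic completions. The trivial character is $\chi_0$, and $E_\chi$ is the field cut out by $\chi$. Our object of study is
\[
\Fit=\Fit_R\bigl(K_2(\cO_\E^S)\bigr).
\]
It is to be compared with $\theta(s)=\prod_{\fp\notin S}(1-\N\fp^{-s}\sigma_\fp^{-1})^{-1}$. Every component of $\theta(s)$ vanishes to order exactly $r$ at $s=-1$. Let $\theta^*$ be the leading coefficient there.

Let $\Ki$ be the quotient of $K_3$ by Milnor's $K_3$. Normalize the Borel regulator $\Ki(\mathbb C)\to\mathbb R$ so that it induces hyperbolic volume divided by $\pi$ on $H_3(SL_2(\mathbb C),\Z)$. For a number field $E$, let $X_E$ be the group of integer-valued functions on $\Hom(E,\mathbb C)$ that change sign under complex conjugation. The regulator maps $\Ki(E)$ onto a lattice in $X_E\otimes\mathbb R$, of covolume $\Reg_E$, and its kernel is $W_2(E)=H^0(E,\Q/\Z(2))$, of order $w_2(E)$. By Borel \cite{Bo77},
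\[
\lambda(E)=\frac{w_2(E)\,|\zeta_E^*(-1)|}{|K_2(\cO_E)|\,\Reg_E}
\]
is rational. It is unchanged if one inverts some primes in $\cO_E$ and removes their Euler factors.

\begin{conjecture}[Birch--Tate, Lichtenbaum]\label{conj}
$\lambda(E)=1$.
\end{conjecture}

The power of $2$ here is that of \cite{BJGRY}, where the conjecture is established for abelian fields. Chen \cite{Ch} has proved it for totally real fields.

The $R$-module $X_\E$ is free, with basis $x_1,\dots,x_r$, say. Let $\eta\in\bigwedge^r_{\mathbb R[G]}(\Ki(\E)\otimes\mathbb R)$ be the element with regulator $\theta^*x_1\wedge\dots\wedge x_r$. For a prime $\ft\notin S$ not dividing $w_2(\E)$, put $\delta_\ft=\sigma_\ft-\N\ft^2$, and let $A_\ft$ be the kernel of reduction $\Ki(\E)\to K_3(\cO_\E/\ft)\cong R/\delta_\ft$. The \emph{higher Stickelberger ideal} $\Stick$ is the $R$-module generated by all
\[
\delta_\ft\cdot(\varphi_1\wedge\dots\wedge\varphi_r)(\eta),\qquad \varphi_i\in\Hom_R(A_\ft,R).
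\]
This follows Rubin's construction at $s=0$ \cite{Ru} and its extension to other weights by Burns, Kurihara and Sano \cite{BKS}. The $\delta_\ft$ generate $\operatorname{Ann}_RW_2(\E)$, so for $r=0$ we recover the usual ideal $\operatorname{Ann}_R(W_2(\E))\,\theta(-1)$.

Sands \cite{Sa} studied the case $r=0$. Assuming the Birch--Tate conjecture, he showed that $\Fit\cdot\cS=\Stick\cdot\cS$, and he obtained partial comparisons in $R$ itself for $m=2$. That case is now closed. Chen \cite[Theorem 4.2]{Ch} proves $\Fit=\Stick$ for all totally real abelian extensions, the odd part being due to Johnston and Nickel \cite{JN}. Chen's theorem allows any base field, but it concerns the value $\theta(-1)$ and reads $0=0$ when $r\ge1$. For $r\geq1$, the equality $\Fit=\Stick$ is predicted by the equivariant Tamagawa number conjecture (compare \cite{BKS}). That conjecture is known for fields abelian over $\Q$ (see \cite{Fl}), and at certain odd primes over imaginary quadratic fields \cite{JL}. We remove the hypothesis that $F$ be totally real, at the prime $2$, which is the only prime at which $R$ differs from $\cS$.

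Say that a number field satisfies (D) if
\begin{equation*}
\text{none of its completions above $2$ contains $\sqrt{-1}$, $\sqrt2$ or $\sqrt{-2}$.}\tag{D}
\end{equation*}
This holds whenever the ramification indices above $2$ are odd. In Section IV we define \emph{generic} extensions by a condition on the ramified primes.

\begin{theorem}[Main Theorem]\label{main}
Let $F$ be a number field with $r\ge1$.
\begin{enumerate}
\item[(a)] For each $m$, almost all multi-quadratic extensions of $F$ of degree $2^m$ are generic, in the sense of Proposition~\ref{density}.
\item[(b)] Suppose that $\E$ satisfies {\rm(D)}. Then
\[
\Fit\cdot\,\Z_2[G]=\Stick\cdot\,\Z_2[G]
\]
if $\E/F$ is generic, or if $m=1$, or if $m=2$ and some ramified prime has norm $\equiv\pm3\pmod 8$. In all cases the two sides differ by a unit of $\cS_2$.
\item[(c)] If $\E/F$ is generic, then, with or without {\rm(D)},
\[
\Fit=\bigoplus_\chi\Z\,k_\chi e_\chi,\qquad k_\chi=|K_2(\cO_\E^S)\otimes_{R,\chi}\Z|.
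\]
Moreover $\Fit=\Stick$ in $\Z[G]$ if and only if Conjecture~\ref{conj} holds for $F$ and every $E_\chi$.
\end{enumerate}
\end{theorem}

Part (c) is in contrast with the totally real case, where already for $m=2$ the ideal $\Stick$ has index $2$ or $4$ in $\Stick\cdot\cS$ \cite[Corollaries 4.2, 4.7]{Sa}. The theorem falls short of the expected equality $\Fit=\Stick$ for every $\E/F$. We do not prove the odd part of Conjecture~\ref{conj}, we need (D) for its $2$-part, and for $m\geq2$ the unit in (b) is not removed on a set of extensions of density zero.

Section II shows that the two ideals are proportional. Conjecture~\ref{conj} determines the factor only up to a unit of $\cS_2$, and Sections III and IV show when such units are harmless. Ramification has been used in a related way at $s=0$; see \cite{BM}, and \cite{CM} for the statistics of unit groups. Section V proves the case of Conjecture~\ref{conj} that makes (b) unconditional. It starts from the relation between $\zeta_F(2)$, volumes and $K_3$ \cite{Bo77,Za}. It borrows the formalism of Kolyvagin systems from \cite{MR}, the use of cohomology classes attached to auxiliary primes from \cite{CV,Ve}, and the idea of obtaining congruences for zeta values from finite subgroups from Serre and Brown \cite{Br}.

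\section{Comparison up to a Unit of the Maximal Order}

For any number field $E$ and prime $p$, the \'etale Chern classes give isomorphisms
\[
K_2(\cO_E^S)\otimes\Z_p\cong H^2(\cO_E^S[1/p],\Z_p(2)),\qquad
\Ki(E)\otimes\Z_p\cong H^1(\cO_E^S[1/p],\Z_p(2))=H^1(E,\Z_p(2)),
\]
by Tate \cite{Ta}, and by Levine \cite{Le} and Merkurjev--Suslin. In particular $\Ki$ satisfies Galois descent. We use the duality and Euler characteristic theorems of \cite[Chapters VII, VIII]{NSW} freely.

Put $\lambda_{\chi_0}=\lambda(F)$, put $\lambda_\chi=\lambda(E_\chi)/\lambda(F)$ for $\chi\ne\chi_0$, and let $\lambda=\sum\lambda_\chi e_\chi$. Let $K^\chi\subset\Ki(\E)$ and $X^\chi\subset X_\E$ be the subgroups on which $G$ acts by $\chi$. Let $w_\chi$ be the order of the torsion of $K^\chi$, and $\Reg_\chi$ the covolume of $K^\chi$ relative to $X^\chi$. Write $H^i(\chi)=H^i(\cO_F^S[1/p],\Z_p(2)\otimes\chi)$.

\begin{lemma}\label{char}
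We have $H^1(\chi)=K^\chi\otimes\Z_p$, the order of $H^2(\chi)$ is the $p$-part of $k_\chi$, and
$|\chi(\theta^*)|=\lambda_\chi k_\chi\Reg_\chi/w_\chi$.
\end{lemma}

\begin{proof}
The first statement is descent. For an $R$-lattice $T$, the group $H^3(\cO_F^S[1/p],\Z_p(2)\otimes T)$ is the sum of its real local terms. These vanish, since the real primes split. So $H^2$ is right exact in $T$, which gives the second statement.

For $\chi_0$ the formula is the definition of $\lambda(F)$. Otherwise put $E=E_\chi$, and let $c$ be the order of the cokernel of the transfer $\Ki(E)\to\Ki(F)$. The sequence $0\to\Z(\chi)\to\Z[\Gal(E/F)]\to\Z\to0$ shows that the transfer has kernel $K^\chi$ and that $|K_2(\cO_E^S)|=k_\chi|K_2(\cO_F^S)|/c$. Comparison with $0\to X^\chi\to X_E\to X_F\to0$ gives
\[
\Reg_E/w_2(E)=c\,(\Reg_\chi/w_\chi)(\Reg_F/w_2(F)).
\]
Now use $\chi(\theta(s))=\zeta_E^S(s)/\zeta_F^S(s)$.
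\end{proof}

It follows that $\eta$ is rational and $\Stick\subset\Q[G]$. Put $H^1=\Ki(\E)\otimes\Z_2$ and $H^2=K_2(\cO_\E^S)\otimes\Z_2$, and let $\mathfrak m$ be the maximal ideal of $R_2$.

\begin{lemma}[A presentation of the tame kernel]\label{pres}
There is a complex $R_2\xrightarrow{d^0}P\xrightarrow{d^1}R_2^n$, with $P$ free of rank $n+r+1$, whose cohomology is $0,H^1,H^2$ and whose base change by $\chi$ has cohomology $0,H^1(\chi),H^2(\chi)$. For each $\ft$, reduction $H^1\to R_2/\delta_\ft$ is induced by a linear form $\ell_\ft$ on $P$ with $\ell_\ft(d^0(1))=\delta_\ft$. The $\ell_\ft$ generate $\Hom_{R_2}(P,R_2)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the fundamental group of $\cO_F^S[1/2]$. Apply $\Hom_\Pi(-,R_2(2))$ to a minimal projective resolution of $\Z_2$ over $\Z_2[[\Pi]]$. This gives a complex $P^\bullet$ of free $R_2$-modules that computes the cohomology compatibly with base change. Its differentials vanish modulo $\mathfrak m$, so $P^i/\mathfrak m=H^i(\Pi,\FF_2)$. Tate's Euler characteristic formula gives the ranks.

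Restriction to the real primes maps $P^\bullet$ to a sum of copies of $R_2\xrightarrow0R_2\xrightarrow2R_2\xrightarrow0\cdots$. In degree $3$ this map is an isomorphism modulo $\mathfrak m$, hence an isomorphism. Therefore $d^2=0$ and we may truncate.

Restriction to the Frobenius at $\ft$ maps $P^\bullet$ to $R_2\xrightarrow{\delta_\ft}R_2$, by an isomorphism in degree $0$. After scaling by a unit, this defines $\ell_\ft$. Modulo $\mathfrak m$ it evaluates $H^1(\Pi,\FF_2)$ at the Frobenius. The last claim follows from Chebotarev's theorem and Nakayama's lemma.
\end{proof}

Let $Z=\ker d^1$, so that $0\to R_2\to Z\to H^1\to0$ is exact. There is a generator $\xi$ of $\bigwedge^{r+1}_{\Q_2[G]}(Z\otimes\Q)$ such that
\[
(\psi_0\wedge\dots\wedge\psi_r)(\xi)=\det(\psi_0,\dots,\psi_r,d^1)
\]
for all linear forms $\psi_i$ on $P$. These determinants generate the ideal of $n\times n$ minors of $d^1$. Since $\operatorname{Ext}^1_{R_2}(T,R_2)=0$ for every lattice $T$, a form on a saturated submodule of $P$ extends to $P$. Thus
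\begin{equation}\label{fitZ}
\Fit\cdot R_2=\bigl\langle(\psi_0\wedge\dots\wedge\psi_r)(\xi):\psi_i\in\Hom_{R_2}(Z,R_2)\bigr\rangle.
\end{equation}

\begin{theorem}[First Comparison Theorem]\label{first}
For every prime $p$ there is $u\in\cS_p^\times$ such that $\Stick\cdot R_p=u\lambda\Fit\cdot R_p$.
\end{theorem}

\begin{proof}
Let $p$ be odd, so that $R_p=\cS_p$. By Lemma~\ref{char}, the contribution of $\ft$ to $\chi(\Stick)\Z_p$ is generated by $\lambda_\chi k_\chi$ times the order of the cokernel of $K^\chi\to(R/\delta_\ft)^\chi$. By Chebotarev's theorem there is $\ft$ with $\ord_p\chi(\delta_\ft)=\ord_pw_\chi$. Torsion injects under reduction, so for this $\ft$ the cokernel has order prime to $p$. As $\chi(\Fit)=k_\chi\Z$, we are done.

Let $p=2$. Write $\xi=d^0(1)\wedge z$ with $z\in\bigwedge^r(H^1\otimes\Q)$, and write $\eta=vz$ with $v\in\Q_2[G]$. Each class in $A_\ft\otimes\Z_2$ has a unique representative in $Z$ killed by $\ell_\ft$. This identifies $A_\ft\otimes\Z_2$ with the saturated submodule $\ker(\ell_\ft,d^1)$ of $P$, and then
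\[
\det(\ell_\ft,\varphi_1,\dots,\varphi_r,d^1)=\delta_\ft\,(\varphi_1\wedge\dots\wedge\varphi_r)(z).
\]
The $\ell_\ft$ generate the dual of $P$, so letting $\ft$ and the $\varphi_i$ vary gives $\Stick\cdot R_2=v\Fit\cdot R_2$.

To compute $\chi(v)$, identify the base change by $\chi$ of each free module ($P$, $R_2$ or $X_\E$) with its $\chi$-eigenlattice, by means of $\sum_g\chi(g)g$. Then $\eta$ becomes $\pm\chi(\theta^*)/\Reg_\chi$ times a generator of $\bigwedge^r(K^\chi/\mathrm{tors})$. By Lemma~\ref{pres} and elementary divisors, $z$ becomes $k_\chi/w_\chi$ times the same generator, up to $\Z_2^\times$. So $\chi(v)\in\lambda_\chi\Z_2^\times$ by Lemma~\ref{char}.
\end{proof}

In particular $\Stick=\lambda\Fit$ as soon as $\Fit\cdot R_2$ is stable under $\cS_2^\times$.

\section{Quadratic and Biquadratic Extensions}

\begin{proposition}\label{small}
The ideal $\Fit\cdot R_2$ is stable under $\cS_2^\times$ if $m=1$. It is also stable if $m=2$ and some odd ramified prime $v$ has $\ord_2(\N v^2-1)=\ord_2w_2(F)$.
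\end{proposition}

\begin{proof}
For $m=1$ we have $\cS_2^\times=R_2^\times$. For $m=2$ we have $(\cS:R)=16$, so $(\cS_2^\times:R_2^\times)=2$, and $1-2e_{\chi_0}$ represents the non-trivial coset. Put $I=\Fit\cdot R_2$ and $I^{-1}=(R_2:I)$. Since $R_2$ is Gorenstein, $(I:I)=(R_2:II^{-1})$. If $I$ is not principal, then $II^{-1}\subset\mathfrak m$, and so $(I:I)\supset(R_2:\mathfrak m)\ni2e_{\chi_0}$, as required.

Suppose that $I$ is principal. Then $H^2$ is cohomologically trivial \cite[Proposition 4]{CG}, and so is $H^1$, by Lemma~\ref{pres}. Every element of $\Ki(F)\otimes\Z_2$ is therefore a norm from $\E$. Since $v$ ramifies, its reduction is divisible by $2$ in $K_3(\cO_F/v)\otimes\Z_2$. But $W_2(F)$ maps onto this non-zero group, by the hypothesis on $v$. This is a contradiction.
\end{proof}

\section{Generic Extensions}

Given a basis $\sigma_1,\dots,\sigma_m$ of $G$, let $\E_i$ be the fixed field of $\sigma_i$. The Chern class embeds $\Ki(\E_i)/2$ in $H^1(\cO_{\E_i}[1/2],\FF_2)$. Let $L_i$ be the extension of $\E_i$ cut out by these quadratic characters. It is unramified over $\E_i$ at odd primes, and it is Galois over $F$, of $2$-power degree at most a constant $d=d(F,m)$.

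We call $\E/F$ \emph{generic} if the following holds for some basis and every $i$: each conjugacy class of $\Gal(L_i/F)$ is the Frobenius class of an odd prime of $F$ whose inertia group in $G$ is $\langle\sigma_i\rangle$.

\begin{proposition}[$K_3$ of a generic extension]\label{split}
If $\E/F$ is generic, then $H^1\cong W\oplus\cS_2^{\,r}$ as an $R_2$-module, where $W$ is the torsion submodule of $H^1$.
\end{proposition}

\begin{proof}
Let $w$ be an odd prime of $\E$ with inertia group $\langle\sigma_i\rangle$, and write $\bar x$ for the reduction of $x\in H^1$ at $w$. Then $\overline{\sigma_ix}=\bar x$, and reduction is injective on $W$. Hence $G$ acts trivially on $W$.

The element $(1+\sigma_i)x$ of $\Ki(\E_i)\otimes\Z_2$ has reduction $2\bar x$. So the quadratic character attached to it is trivial on the Frobenius of every such $w$. These Frobenius elements exhaust $\Gal(L_i/\E_i)$, and therefore
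\begin{equation}\label{norm}
(1+\sigma_i)x=2y\quad\text{for some $y\in H^1$ fixed by $\sigma_i$.}
\end{equation}
The $(1+\sigma_i)/2$ generate the ring $\cS_2$. Thus $H^1/W$ is an $\cS_2$-lattice, isomorphic to $\cS_2^{\,r}$. It remains to lift each $\chi$-eigenvector of $H^1/W$ to a $\chi$-eigenvector of $H^1$. Let $x$ be any lift.

If $\chi=\chi_0$, then $x-y\in W$ in \eqref{norm}, so $x$ is fixed by every $\sigma_i$. Otherwise choose $i$ with $\chi(\sigma_i)=-1$. Then $y\in W$, and replacing $x$ by $x-y$ gives $\sigma_ix=-x$. For $w$ as above, $\bar x$ is then an element of order at most $2$ in a cyclic group. So for $g$ in the decomposition group of $w$, the element $gx-\chi(g)x\in W$ reduces to zero, and is zero. These decomposition groups cover $G$, by genericity.
\end{proof}

\begin{theorem}[Second Comparison Theorem]\label{second}
If $\E/F$ is generic and $r\geq1$, then $\Fit=\bigoplus_\chi\Z k_\chi e_\chi$ and $\Stick=\lambda\Fit$.
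\end{theorem}

\begin{proof}
Since $r\geq1$, each $\Z_2(\chi)$ is a direct summand of $H^1$. Its inclusion lifts to $Z$, because $\operatorname{Ext}^1_{R_2}(\Z_2(\chi),R_2)=0$. So it is a direct summand of $Z$. The projection $f$ of $Z$ onto a complement has determinant $1-e_\chi$ over $\Q_2[G]$. Replacing each $\psi_i$ by $\psi_i\circ f$ in \eqref{fitZ} shows that $\Fit\cdot R_2$ is stable under $1-e_\chi$. Thus $\Fit$ is an $\cS$-ideal, and its components are $\chi(\Fit)=k_\chi\Z$. Now apply Theorem~\ref{first}.
\end{proof}

\begin{proposition}[Almost all extensions are generic]\label{density}
Let $a_1,\dots,a_m$ be independent and uniformly distributed among the totally positive elements of $\cO_F\setminus\{0\}$ whose conjugates have absolute value at most $X$. The probability that $F(\sqrt{a_1},\dots,\sqrt{a_m})$ is a generic extension of degree $2^m$ tends to $1$ as $X\to\infty$.
\end{proposition}

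\begin{proof}
We use the following theorem of Lemke Oliver and Smith \cite[\S1]{LS}. Given $F$, $d$ and $\epsilon>0$, there are a constant $A$ and a set $\mathcal B$ of Galois extensions $K/F$, with $O(\Delta^\epsilon)$ members of discriminant $\Delta_K\le\Delta$, with this property: if $K\notin\mathcal B$, $1<[K:F]\le d$, and $\psi$ is a faithful irreducible character of $\Gal(K/F)$, then
\begin{equation}\label{pnt}
\sum_{\N\fp\le y}\psi(\fp)\ll y/\log^2y\qquad\text{for }y\geq(\log\Delta_K)^A.
\end{equation}
Take $\epsilon=1/(4d)$. By symmetry it suffices to verify the condition for $i=m$. Here $\E_m=F(\sqrt{a_1},\dots,\sqrt{a_{m-1}})$, so $L_m$ does not depend on $a_m$.

Suppose that a Galois extension $K$ lies in $L_m$. The product $\mathfrak d$ of the odd primes ramified in $K/F$ divides $a_1\cdots a_{m-1}$, and $\Delta_K\ll\N\mathfrak d^{\,d}$. A given ideal $\mathfrak a$ divides $a_j$ with probability $\ll1/\N\mathfrak a$, uniformly in $X$ and $\mathfrak a$. So $K\subset L_m$ has probability $\ll\N\mathfrak d^{-1/2}\ll\Delta_K^{-1/(2d)}$. The sum of these bounds over $\mathcal B$ converges. Hence, outside an event of arbitrarily small probability, $L_m$ contains no member of $\mathcal B$ beyond a fixed finite set. For that finite set, \eqref{pnt} holds by Chebotarev's theorem with the classical error term.

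Every non-trivial irreducible character of $\Gal(L_m/F)$ is faithful on some subextension $K$, and $\log\Delta_K\ll\log X$. Fix a conjugacy class of $\Gal(L_m/F)$, and let $\mathcal P$ be the set of odd primes of norm at most $X^{1/8}$ with that Frobenius class. Orthogonality, \eqref{pnt} and partial summation give
\[
\sum_{\fp\in\mathcal P}1/\N\fp\gg\log\log X.
\]
For $\fp\in\mathcal P$, the events $\ord_\fp(a_m)=1$ have probability $(1+o(1))(\N\fp^{-1}-\N\fp^{-2})$ and are pairwise independent up to a factor $1+o(1)$. This holds uniformly, by counting lattice points modulo ideals of norm at most $X^{1/2}$. By Chebyshev's inequality, one of the events occurs with probability tending to $1$. Such a prime is unramified in $\E_m$ and ramifies in $\E_m(\sqrt{a_m})$. There are at most $d$ conjugacy classes, so the proof is complete.
\end{proof}

\section{The $2$-part of the Class Number Formula}

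\begin{theorem}\label{lich}
If $F$ has $r\geq1$ complex primes and satisfies {\rm(D)}, then $\lambda(F)$ is a $2$-adic unit.
\end{theorem}

We express $\zeta_F^*(-1)/\Reg_F$ as a Chern number of an arithmetic manifold. Modifying the manifold at auxiliary primes divides this number by the order of the wild kernel. The valuation of the modified number is then found by counting the fixed points of a four-group.

Write $\ord$ for $\ord_2$, and let $\Omega$ be the absolute Galois group of $F(\mu_{2^\infty})$. By (D), the group $\Gal(F(\mu_{2^\infty})/F)$ is $\Z_2^\times$ and equals the decomposition group of each prime above $2$. In particular $\ord w_2(F)=3$. Fix a prime $t$, unramified over $\Q$, with $\N t\equiv5\pmod8$. Then $\Q_2/\Z_2(2)$ has the same invariants over $F$ and over $F_t$, so the torsion of $H^1(F,\Z_2(2))$ maps isomorphically to $H^1(F_t,\Z_2(2))$.

Let $\Sigma$ consist of the real primes and the primes above $2$, together with one prime of norm $\equiv3\pmod4$ if this is needed to make $|\Sigma|$ even. For $v\in\Sigma$ the group $H^2(F_v,\Z_2(2))$ has order $2$. Let $M$ be the group of everywhere locally trivial classes in $H^1(F,\Q_2/\Z_2(-1))$. The Poitou--Tate sequence gives
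\begin{equation}\label{moore}
\ord|K_2(\cO_F^\Sigma)|=|\Sigma|-1+\ord|M|.
\end{equation}
Restriction to $\Omega$ is injective on $M$, since a class inflated from $\Z_2^\times$ that vanishes at a prime above $2$ is zero. In this section $n=\dim_{\FF_2}M[2]$, and $\Lambda=\Z/2^k$ with $k$ large.

\subsection*{Auxiliary primes}
Let $Q$ denote a finite set of primes $q$ with $\N q\equiv1\pmod{2^{k+1}}$. At each $q$ fix a primitive $2^k$th root of unity, a uniformizer and a primitive root. The valuation, and the discrete logarithm of the unit part, are homomorphisms $x,y:F_q^\times\to\Lambda$. Through $H^1(F_q,\Lambda(2))\cong F_q^\times\otimes\Lambda$ they define linear forms $\partial_q,f_q$ on $H^1(F,\Lambda(2))$.

For $1\le j\le k$, let $L_Q(j)\subset H^1(F,\Z/2^j(2))$ consist of the classes that vanish at $t$ and come from $H^1(F_v,\Z_2(2))$ at every $v\notin Q$. At odd primes the latter condition says that the class is unramified. A class in $M$ lifts to $H^1(F,\Lambda(-1))$, uniquely up to a class inflated from $F(\mu_{2^{k+1}})$. Let $M_Q$ be the group of classes in $M$ whose lifts vanish at every $q\in Q$.

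\begin{lemma}\label{selmer}
The natural map $L_Q(j)\to L_Q(k)[2^j]$ is bijective, and
$|L_Q(j)|=2^{j(r+|Q|)}\,|M_Q[2^j]|$.
\end{lemma}

\begin{proof}
The kernel of $H^1(F,\Z/2^j(2))\to H^1(F,\Lambda(2))$ comes from $H^0$, so it maps isomorphically to the corresponding kernel over $F_t$. The long exact sequence now gives the first claim for classes vanishing at $t$. The other local conditions depend only on the image in $H^1(F_v,\Q_2/\Z_2(2))$, so the first claim follows.

For the second, apply the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}. The primes above $2$ and $\infty$ together contribute $2^{jr}$, each $q\in Q$ contributes $2^j$, and the factor at $t$ cancels $|H^0(F,\Z/2^j(2))|$. A class in $H^1(F,\Q_2/\Z_2(-1))$ that is trivial away from $t$ is trivial at $t$, by reciprocity against the torsion of $H^1(F,\Z_2(2))$. So the dual Selmer group is the preimage of $M_Q[2^j]$ in $H^1(F,\Z/2^j(-1))$. Its order is $2|M_Q[2^j]|$, and the factor $2$ cancels $|H^0(F,\Z/2^j(-1))|$.
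\end{proof}

\begin{lemma}\label{primes}
There is a set $Q=\{q_1,\dots,q_n\}$ with the following properties, where $L=L_Q(k)$, $f_j=f_{q_j}$ and $\partial_j=\partial_{q_j}$.
\begin{enumerate}
\item[(1)] $L$ is free of rank $r+n$ over $\Lambda$, and $(\partial_j):L\to\Lambda^n$ has cokernel of order $|M|$.
\item[(2)] $f_1,\dots,f_n$ are part of a basis of $L^*=\Hom(L,\Lambda)$.
\item[(3)] For each $j$ there is $e_j\in L$ of order $2^k$, killed by $f_1,\dots,f_{j-1},\partial_j,\dots,\partial_n$, with $\ord f_j(e_j)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation maps $\Omega$ onto the dual of $M[2]$. The space $L_\emptyset(1)\subset F^\times/F^{\times2}$ has dimension $r+n$. Its only non-trivial class vanishing on $\Omega$ is $-1$, because $\pm2$ are not squares at $t$. So the image of $\Omega$ in the dual of $L_\emptyset(1)$ has dimension $r+n-1\geq n$. A group is not the union of two proper subgroups. We can therefore choose successively $\gamma_1,\dots,\gamma_n\in\Omega$ with independent images in both duals.

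Suppose that $Q_{j-1}=\{q_1,\dots,q_{j-1}\}$ has been chosen. By Lemma~\ref{selmer}, $L_{Q_{j-1}}(k)$ contains a free module of rank $r+j-1\geq j$. So it contains an element $e_j$ of order $2^k$ killed by $f_1,\dots,f_{j-1}$. Since $8$ kills $H^1(\Z_2^\times,\Lambda(2))$, some $\tau\in\Omega$ has $\ord e_j(\tau)\le3$. Replacing $\gamma_j$ by $\gamma_j\tau^2$ if necessary, we get $\ord e_j(\gamma_j)\le4$. Choose a new prime $q_j$ with Frobenius $\gamma_j$ in a finite Galois extension that contains $\mu_{2^{k+1}}$ and splits all the classes just considered. On unramified classes, $f_j$ is a unit times evaluation at the Frobenius, so (3) holds.

By construction $M_Q=0$. Lemma~\ref{selmer} gives (1), because $(\partial_j)$ has kernel $L_\emptyset(k)$. It also gives $L[2]\cong L_Q(1)=L_\emptyset(1)$, whence (2).
\end{proof}

\subsection*{Arithmetic cycles}
Let $D$ be the quaternion algebra over $F$ ramified exactly at $\Sigma$, and let $\bG$ be the algebraic group $D^\times/F^\times$. Let $\nu:\bG(F)\to F^\times/F^{\times2}$ be the reduced norm. Put $U_v=\bG(F_v)$ for finite $v\in\Sigma$, let $U_t\subset PGL_2(\cO_t)$ be the kernel of reduction, and put $U_v=PGL_2(\cO_v)$ for the other finite primes.

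Let $\mathcal T_q$ be the tree of $PGL_2(F_q)$. Let $\mathcal A_q$ be the directed graph whose vertices are the oriented edges of $\mathcal T_q$, with an arrow from $(v_0,v_1)$ to $(v_1,v_2)$ whenever $v_2\neq v_0$. Each vertex has $\N q$ incoming and $\N q$ outgoing arrows, so the sum of all arrows is a locally finite cycle. Writing $\mathbb H$ for hyperbolic $3$-space, put
\[
Y_Q=\bG(F)\Big\backslash\Bigl(\mathbb H^r\times\prod_{q\in Q}\mathcal A_q\times{\prod_{v\notin Q,\ v\nmid\infty}}'\bG(F_v)/U_v\Bigr).
\]
The action is proper and cocompact, and it is free because $U_t$ is torsion-free. So $Y_Q$ is a compact polyhedron with a fundamental cycle $[Y_Q]$ of dimension $3r+|Q|$.

The adjoint representation $\bG\to SL_3$ and Suslin's isomorphism $H_3(SL(F),\Z)\cong K_3(F)/\{-1\}K_2(F)$ \cite{Su} give a map $H_3(Y_\emptyset,\Z)\to\Ki(F)/\mathrm{tors}\cong\Z^r$. Lift its coordinates to classes $\omega_1,\dots,\omega_r\in H^3(Y_\emptyset,\Z)$, and put $\mathcal N=\langle\omega_1\cdots\omega_r,[Y_\emptyset]\rangle$.

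\begin{lemma}\label{volume}
$\mathcal N\neq0$, and $\ord\mathcal N=r+\ord|M|+\ord\lambda(F)$.
\end{lemma}

\begin{proof}
The adjoint representation has Dynkin index $4$, so $|\mathcal N|\Reg_F=(4/\pi)^r\vol(Y_\emptyset)$. Let $r_1$ and $s$ be the numbers of real and of finite primes in $\Sigma$. Let $\zeta^*$ be the leading coefficient of $\zeta_F^\Sigma$ at $-1$, and let $\cO^1$ be the norm one group of a maximal order of $D$. The volume formula \cite[Theorem 7.3]{Bo81} and the functional equation give
\[
\vol(\cO^1\backslash\mathbb H^r)=\frac{2\,\Delta_F^{3/2}\zeta_F(2)\prod_{v\in\Sigma,\,v\nmid\infty}(\N v-1)}{(4\pi^2)^{r_1}(8\pi^2)^r}=2^{1-r_1}\pi^r|\zeta^*|.
\]
Consider the valuation map from totally positive square classes to $\bigoplus_{v\notin\Sigma,\,v\nmid\infty}\Z/2$. If $U_t$ is replaced by $PGL_2(\cO_t)$, strong approximation shows that the cokernel of this map indexes the components, and that the group of each component is an extension of its kernel by a group $\cO^1/\pm1$. By the unit theorem, $|\ker|/|\operatorname{coker}|=2^{r+s}$. Hence
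\[
|\mathcal N|=2^{1+r-|\Sigma|}\,\N t\,(\N t^2-1)\,|\zeta^*|/\Reg_F,
\]
and \eqref{moore} completes the proof.
\end{proof}

The Chern class $c_2(\Ad)\in H^4_{\text{\'et}}(B\bG,\Lambda(2))$ pulls back to the group $\bG(F)\times\Gal(\bar F/F)$. Slant product with it is a map
\[
c:H_3(\bG(F),\Lambda)\to H^1(F,\Lambda(2)),
\]
compatible with the Chern class on $K_3$. Since $\Lambda$ is self-injective, each linear form $\phi$ on $H^1(F,\Lambda(2))$ defines a class $c_\phi=\phi\circ c\in H^3(\bG(F),\Lambda)$, and hence a class on $Y_Q$.

The group of each component of $Y_Q$ preserves a lattice in $\Ad$ at every finite $v\notin Q$, and at $t$ it acts trivially on the reduction of the lattice. So $c$ takes $H_3(Y_Q,\Lambda)$ to classes that are unramified at odd $v\notin Q$ and trivial at $t$. At $v\in\Sigma$ the obstruction group $H^2(F_v,\Z_2(2))$ has order $2$. Therefore \emph{the class $2c_\phi$ on $Y_Q$ depends only on the restriction of $\phi$ to $L_Q(k)$.}

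Let $T\cong F_q^\times$ be the diagonal torus of $\bG(F_q)$. Its apartment, once oriented, is a line in $\mathcal A_q$. The group $\bG(F_q)$ is transitive on the vertices and on the arrows of $\mathcal A_q$, and $T$ is transitive on those of the line. In both cases the stabilizers are extensions of $(\cO_F/q)^\times$ by profinite groups of odd order. By the five lemma, restriction to the line is an isomorphism in continuous equivariant cohomology:
\begin{equation}\label{local}
H^*_{\bG(F_q)}(\mathcal A_q,\Lambda)\cong H^*(T,\Lambda).
\end{equation}
Let $x_q,y_q$ correspond to $x,y$. Up to sign, $x_q$ is the cochain equal to $1$ on every arrow.

\begin{lemma}\label{beta}
For $q\in Q$ there is $\beta_q\in H^2(Y_Q,\Lambda)$ such that $c_{\partial_q}=\beta_qx_q$ and $c_{f_q}=\beta_qy_q$ on $Y_Q$.
\end{lemma}

\begin{proof}
The pullback of $c_2(\Ad)$ to $\bG(F_q)\times\Gal(\bar F_q/F_q)$ is a continuous class. Indeed, by the implicit function theorem, an \'etale sheaf on an $F_q$-variety $V$ pulls back, functorially in $V$, to a sheaf with continuous Galois action on the totally disconnected space $V(F_q)$. Apply this to the simplicial scheme $B\bG$.

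By \eqref{local} we may therefore compute on $T$. There $c_2(\Ad)=-c_1^2$, where $c_1$ is the Chern class of the identity character of $F_q^\times$. Its K\"unneth components are a class $\beta\in H^2(T,\Lambda)$ and the Kummer map in $H^1(T,H^1(F_q,\Lambda(1)))$, whose coordinates are $x$ and $y$. Take $\beta_q=\pm2\beta$.
\end{proof}

\subsection*{A parity computation}
Given $\phi$, define $\bar\phi:F^\times/F^{\times2}\to\FF_2$ by composing $\phi$ with $H^1(F,\FF_2)\to H^1(F,\Lambda(2))$ and identifying $2^{k-1}\Lambda$ with $\FF_2$. Put $a_\phi=\bar\phi\circ\nu\in H^1(\bG(F),\FF_2)$.

\begin{lemma}\label{pont}
Let $\Gamma\subset\bG(F)$ be a subgroup contained in a conjugate of $U_t$. Then $c_\phi$ modulo $4$ is the image of $a_\phi^3$ under $H^3(\Gamma,\FF_2)\to H^3(\Gamma,\Z/4)$.
\end{lemma}

\begin{proof}
Identify $\Z/4(2)$ with $\Z/4$. Let $w\in H^2(B\bG,\FF_2)$ be the obstruction to lifting to the simply connected cover, and let $\mathfrak P$ be the Pontryagin square. Over $\bar F$, the cohomology of $B\bG$ is that of $BSO(3)$. There $p_1\equiv\mathfrak P(w)\pmod4$, and $H^3(BSO(3),\Z/4)$ is generated by the Bockstein of $w$. The class $w$ over $\bar F$ pulls back to zero on $\Gamma$, because $U_t$ lifts to $SL_2(F_t)$. With the appropriate sign, $c_2(\Ad)\pm\mathfrak P(w)$ thus lies in the first step of the Hochschild--Serre filtration and has zero image in $H^1(F,H^3(\Gamma,\Z/4))$. So we may compute $c$ modulo $4$ from $\pm\mathfrak P(w)$.

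The form on $H^1(F,\Z/4)$ induced by $\phi$ is evaluation at some $\gamma\in\Gal(\bar F/F)$. Pull back along $\gamma$ to $B\Gamma\times S^1$, and let $\varepsilon$ be the fundamental cohomology class of $S^1$. The connecting map $\bG(F)\to H^1(F,\FF_2)$ is $\nu$, so $w$ becomes $a_\phi\times\varepsilon$. The suspension of $\mathfrak P$ is the Postnikov square \cite{Th}, which takes a class $a$ of degree one to the image of $a\,Sq^1a=a^3$ in cohomology modulo $4$. The lemma follows.
\end{proof}

\begin{proposition}\label{parity}
Let $Q$ be as in Lemma~\ref{primes}, and let $\phi_1,\dots,\phi_r,f_1,\dots,f_n$ restrict to a basis of $L^*$. Then
\[
I=\Bigl\langle\prod_ic_{\phi_i}\prod_{q\in Q}y_q,\,[Y_Q]\Bigr\rangle\quad\text{satisfies}\quad\ord I=r+n.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the factor $2^n$.} Reversal of paths is a free involution of $\mathcal A_q$. It commutes with $\bG(F_q)$ and negates the fundamental cycle. Dividing by these involutions gives a covering $Y_Q\to\bar Y$ of degree $2^n$, and $\bar Y$ has a fundamental class with coefficients in the product of the sign systems. The isomorphism \eqref{local} descends, with $T$ replaced by its normalizer $T\rtimes\langle\iota\rangle$, where $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $y_q$ descends to a class $\tilde y_q$ with sign coefficients, given by the cocycle $\tau\iota^e\mapsto y(\tau)$. Since $y(-1)=0$, this cocycle is $y\circ\det$ modulo $2$. Thus $\tilde y_q$ reduces to $a_{f_q}$. With $z=[\bar Y]\cap\prod\tilde y_q\in H_{3r}(\bar Y,\Lambda)$, we have $I=\pm2^n\langle\prod c_{\phi_i},z\rangle$.

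\emph{Step 2: the factor $2^r$.} By Lemma~\ref{pont}, on $\bar Y$ the class $c_{\phi_i}$ is the image of a class $c_i'$ under $2:\Z/2^{k-1}\to\Lambda$. Modulo $2$, the class $c_i'$ differs from $a_{\phi_i}^3$ by an element of the image of $Sq^1$. Now $Sq^1$ is a derivation, it kills each $c_i'$, and its image pairs trivially with $z$. Hence
\[
\Bigl\langle\prod c_{\phi_i},z\Bigr\rangle\equiv2^r\Bigl\langle\prod a_{\phi_i}^3,z\Bigr\rangle\pmod{2^{r+1}}.
\]
Map the quotient of $\mathcal A_q$ to $\mathcal T_q$ by sending its vertices to the midpoints of the corresponding edges. Each half-edge is covered $\N q$ times, an odd number. Let $Y'$ be defined like $Y_Q$, with $\mathcal T_q$ in place of $\mathcal A_q$, and let $[Y']$ be the sum of its top cells modulo $2$. It remains to prove that
\begin{equation}\label{odd}
\Bigl\langle\prod_ia_{\phi_i}^3\prod_qa_{f_q},\,[Y']\Bigr\rangle=1.
\end{equation}

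\emph{Step 3: fixed points.} The four-group $V\subset PGL_2(\cO_t)$ generated by $\operatorname{diag}(1,-1)$ and $\iota$ acts on $Y'$ by right multiplication at $t$. The classes in \eqref{odd} come from $\bG(F)$, so they extend to equivariant classes. A fixed point is the image of a point $P$ with $Pg=\rho(g)P$ for all $g\in V$, where $\rho:V\to\bG(F)$ is an embedding. Such a $\rho$ is given by two anticommuting elements of $D^\times$, with squares $a$ and $b$, say. Its centralizer is $\rho(V)$. By the Skolem--Noether theorem, the conjugacy classes of embeddings correspond to the pairs of square classes $(a,b)$ with $(a,b)_F\cong D$. The map $\nu\circ\rho$ takes the two generators to $-a$ and $-b$.

In each factor $\mathbb H$, the group $\rho(V)$ has one fixed point, and the tangent representation is the sum of the three non-trivial characters $\chi_1,\chi_2,\chi_3\in H^1(V,\FF_2)$. In the tree at an odd prime it also has exactly one fixed point, because the finite $2$-subgroups of an Iwahori subgroup are cyclic. That point is a vertex exactly when $a$ and $b$ have even valuation.

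At $t$, the condition $Pg=\rho(g)P$ forces $a$ and $b$ to be squares, as one sees from determinants. If they are squares, then $\rho$ is conjugate over $F_t$ to the inclusion of $V$. The solutions then form a single free $\rho(V)$-orbit, because $V$ is its own centralizer in $PGL_2(\cO_F/t)$.

Let $\mathcal C$ be the group of square classes that are trivial at $t$ and have even valuation outside $\Sigma\cup Q$. We have shown that the fixed points of $V$ on $Y'$ correspond bijectively to the pairs $(a,b)\in\mathcal C^2$ with $(a,b)_F\cong D$.

\emph{Step 4: localization.} Consider the half-edges of $\mathcal T_q$ at the fixed point of $\rho(V)$. They form orbits of size $2$ or $4$. An orbit of size $2$ is an interval on which $V$ acts by a non-trivial character. An orbit of size $4$ can be written as two intervals interchanged by $V$. Taking products, near a fixed point the cycle $[Y']$ is a sum of discs permuted by $V$. By the localization theorem \cite{Qu}, any equivariant class, multiplied by a power of $\chi_1\chi_2\chi_3$, is supported near the fixed points. So \eqref{odd} is computed by the usual formula: one sums, over the $V$-stable discs, the restriction of the class divided by the Euler class of the disc.

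An involution $\rho(g)$ fixes a half-edge pointwise exactly when it is split, that is, when $\nu(\rho(g))$ is a square in $F_q$. It then fixes an apartment, so it accounts for exactly one stable interval. The map $V\to F_q^\times/F_q^{\times2}$ is not injective, since $(a,b)_q=1$ and the Hilbert symbol at $q$ is alternating and non-degenerate. Hence, if $a_{f_q}\circ\rho\neq0$, there is a single stable interval at $q$, and its character is $a_{f_q}\circ\rho$. The factor contributed by $q$ is therefore $1$ if $a_{f_q}\circ\rho\ne0$, and $0$ otherwise. The left side of \eqref{odd} equals
\[
\sum_\rho\ \prod_{i=1}^r\frac{(a_{\phi_i}\circ\rho)^3}{\chi_1\chi_2\chi_3},
\]
summed over the fixed points at which every $a_{f_q}\circ\rho$ is non-zero.

This expression is a constant, so we may specialize $\chi_1,\chi_2,\chi_3$ to the three non-zero elements of $\FF_4$. It then counts, modulo $2$, the pairs $(a,b)$ such that none of the forms $\bar\phi_i,\bar f_q$ vanishes on both $-a$ and $-b$. Interchanging $a$ and $b$ cancels the pairs with $a\neq b$. As $(a,a)_F\cong(a,-1)_F$, we are left to count the $a\in\mathcal C$ with
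\begin{equation}\label{system}
(a,-1)_F\cong D,\qquad\bar\phi_i(-a)=\bar f_q(-a)=1\quad\text{for all }i,q.
\end{equation}

\emph{Step 5: the count.} The symbols $(a,-1)_v$ are trivial outside $\Sigma$. So they define a map from $\mathcal C$ to the even vectors in $\FF_2^\Sigma$. The Bockstein of $a$ for $\Z/4(2)$ is $a\cup a=(a,-1)$, so the kernel of this map is $L_Q(1)$, of dimension $r+n$. By the unit theorem $\dim\mathcal C\geq r+n+|\Sigma|-1$, so the map is onto. The first condition in \eqref{system} thus defines a coset of $L_Q(1)$. The $\bar\phi_i,\bar f_q$ are a basis of the dual of $L_Q(1)$, so \eqref{system} has exactly one solution. This proves \eqref{odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lich}]
Take $Q$ as in Lemma~\ref{primes}, and put $Q_j=\{q_1,\dots,q_j\}$. For $0\le j\le n$ define alternating $r$-forms on $L^*$ by
\begin{align*}
J_j(\phi_1,\dots,\phi_r)&=\bigl\langle(2c_{\phi_1})\cdots(2c_{\phi_r})\,y_{q_1}\cdots y_{q_j},\,[Y_{Q_j}]\bigr\rangle,\\
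D_j(\phi_1,\dots,\phi_r)&=\det(\phi_1,\dots,\phi_r,f_1,\dots,f_j,\partial_{j+1},\dots,\partial_n).
\end{align*}
The form $J_j$ vanishes if an argument is $\partial_i$ with $i>j$, since $\partial_i$ kills $L_{Q_j}(k)$. It also vanishes if an argument is $f_i$ with $i\le j$, by Lemma~\ref{beta} and $2y_{q_i}^2=0$.

Let $q=q_j$. The cycle $[Y_{Q_j}]\cap x_q$ is the locus where the $q$-coordinate is the midpoint of an arrow. This is a covering of $Y_{Q_{j-1}}$ of degree $\N q(\N q+1)$, which equals $2$ in $\Lambda$. Lemma~\ref{beta} gives $c_{\partial_q}y_q=-c_{f_q}x_q$, and so
\begin{equation}\label{rec}
J_j(\partial_j,\phi_2,\dots,\phi_r)=\pm2\,J_{j-1}(f_j,\phi_2,\dots,\phi_r).
\end{equation}

Define the valuation of a form as the least valuation of its values. Lemma~\ref{primes} gives $\ord D_0=\ord|M|$ and $\ord D_n=0$. Put $E_j=D_{j-1}(f_j,\dots)=\pm D_j(\partial_j,\dots)$. Computing in a basis of $L$ that contains $e_j$ shows that
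\[
\ord D_j\le\ord E_j\le\ord D_{j-1}+4.
\]
So all these valuations are at most $B=\ord|M|+4n$, which is independent of $k$.

Put the $n$ fixed forms occurring in $D_j$ in Smith normal form. The vanishing properties of $J_j$ then give $2^BJ_j=\mu_jD_j$ for some $\mu_j\in\Lambda$. By Proposition~\ref{parity}, $\ord\mu_n=B+2r+n$. By \eqref{rec}, $\mu_j\equiv\pm2\mu_{j-1}\pmod{2^{k-B}}$. For large $k$ we conclude that $\ord\mu_0=B+2r$, and so
\[
\ord J_0=2r+\ord|M|.
\]

Finally, lift the chosen basis of $\Ki(F)/\mathrm{tors}$ to classes $b_1,\dots,b_r\in H^1(F,\Z_2(2))$ that vanish at $t$. Their images are part of a basis of $L$. On $Y_\emptyset$, the class $c_\phi-\sum\phi(b_i)\omega_i$ is killed by $8$ times the exponent of the torsion of $H_2(Y_\emptyset,\Z)$, an integer independent of $k$. So $\ord J_0=r+\ord\mathcal N$ for large $k$. Lemma~\ref{volume} now gives $\ord\lambda(F)=0$.
\end{proof}

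\section{Applications}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{density}. Part (c) follows from Theorem~\ref{second}, because the $\lambda_\chi$ are positive rational numbers. For (b), the fields $F$ and $E_\chi$ inherit (D) and have complex primes, so $\lambda\in\cS_2^\times$ by Theorem~\ref{lich}. Theorem~\ref{first} gives the last assertion of (b). The equalities follow from Theorem~\ref{second} and from Proposition~\ref{small}, in which $\ord_2w_2(F)=3$.
\end{proof}

Multiplication by a unit of $\cS_2$ preserves indices. So the conclusions that Sands reached for totally real fields, in the maximal order and for indices, have the following counterpart for all $m$.

\begin{corollary}
If $r\geq1$ and $\E$ satisfies {\rm(D)}, then $\Fit\cdot R_2$ and $\Stick\cdot R_2$ generate the same ideal of $\cS_2$ and have the same index in $\cS_2$.
\end{corollary}

\begin{corollary}
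Let $F$ be any number field of odd discriminant with a complex prime, and let $m\geq1$. For all but a set of density zero of the $m$-tuples of totally positive $a_i\equiv1\pmod4$ in $\cO_F$, the field $\E=F(\sqrt{a_1},\dots,\sqrt{a_m})$ satisfies, for every $S$,
\[
\Fit\cdot\,\Z_2[G]=\Stick\cdot\,\Z_2[G]=\bigoplus_\chi\Z_2\,k_\chi e_\chi.
\]
\end{corollary}

\begin{proof}
These tuples have positive density among those of Proposition~\ref{density}, and for them $2$ is unramified in $\E$.
\end{proof}

For an explicit family, let $F=\Q(\alpha)$ with $\alpha^5=\alpha+1$. This field has discriminant $2869$, two complex primes and non-solvable Galois closure. The prime $5$ is inert in it, of norm $5^5\equiv5\pmod8$. So Theorem~\ref{main}(b) gives equality in $\Z_2[G]$ for $\E=F(\sqrt5,\sqrt d)$, for every squarefree $d>5$ with $d\equiv1\pmod4$.

\end{document}
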